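\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sineb}{\operatorname{Sine}_{\beta}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ed}{\stackrel{d}{=}}

\title{A short proof of the pair correlation formula\\ for the $\Sineb$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qu and Valk\'o expressed the pair correlation function of the $\Sineb$
process, for every $\beta>0$, as an expectation involving a one-dimensional
diffusion. We derive their formula directly from the Killip--Stoiciu
description of the number of points in an interval, using It\^o's formula and
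integration by parts. The proof needs no Palm measures, circular Jacobi
ensembles or random operators. Its main step is an explicit identity in law
between the diffusion of Qu and Valk\'o and that of Killip and Stoiciu.
\end{abstract}

\section{Introduction}

The $\Sineb$ process describes the bulk of a large beta-ensemble on the scale
of the spacing between its points. Killip and Stoiciu \cite{KS} constructed it
from the circular ensembles, and Valk\'o and Vir\'ag \cite{VV09} from the
Gaussian ones. The two constructions give the same stationary point process
\cite{Nakano,VV17}, which we normalize to have intensity $\frac1{2\pi}$.

For a Borel set $A\subset\R^2$, let $M(A)$ be the expected number of ordered
pairs of distinct points of $\Sineb$ that belong to $A$. The pair correlation
function $\rho^{(2)}_\beta$ is the Lebesgue density of the measure $M$. Qu and
Valk\'o \cite{QV} found a formula for it that holds for all $\beta>0$, and the
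purpose of this note is to give a simpler proof of that formula.

\subsection{The result}

Write $(x)^{\uparrow k}=x(x+1)\cdots(x+k-1)$. Let $Z$ be a two-sided complex
Brownian motion whose real and imaginary parts are independent and standard.

\begin{theorem}[Pair correlation function, \cite{QV}]\label{thm:main}
Fix $\beta>0$. For $\lambda>0$ let $\alpha_\lambda(u)$, $u\le 0$, be the unique
strong solution of
\begin{equation}\label{eq:alpha}
d\alpha_\lambda=\lambda\tfrac\beta4e^{\frac\beta4u}\,du
-\delta\sin\alpha_\lambda\,du+\Re[(e^{-i\alpha_\lambda}-1)\,dZ],
\qquad \lim_{u\to-\infty}\alpha_\lambda(u)=0,
\end{equation}
with $\delta=\beta/2$. Then $\Sineb$ has a continuous pair correlation function
$\rho^{(2)}_\beta(x,y)=\rho^{(2)}_\beta(0,|x-y|)$, and
\begin{align}
\rho^{(2)}_\beta(0,\lambda)
&=\frac{2^\beta\,\Gamma(1+\beta/2)^2}{4\pi^2\,\Gamma(1+\beta)}\,
E\big[|\sin(\alpha_\lambda(0)/2)|^\beta\big]\label{eq:main1}\\
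&=\frac1{4\pi^2}+\frac1{2\pi^2}\sum_{k=1}^\infty
\frac{(-\beta/2)^{\uparrow k}}{(1+\beta/2)^{\uparrow k}}\,
E[\cos(k\alpha_\lambda(0))].\label{eq:main2}
\end{align}
\end{theorem}

\subsection{Strategy of the proof}

We compute $E[N(N-1)]$, where $N$ is the number of points in $(0,\lambda]$. By
stationarity this determines $M$. According to \cite{KS}, $N$ is obtained by
adding a uniform angle to the solution of \eqref{eq:alpha} with $\delta=0$ and
counting full turns. Two observations then suffice.

First, for each $\delta\ge0$ the function $|\sin(x/2)|^{2\delta}$ is the scale
density of \eqref{eq:alpha} without its forcing term. One application of
It\^o's formula therefore gives the $\lambda$-derivative of the law of the
number of turns (Proposition \ref{prop:count}).

Second, the solution with $\delta=0$ is obtained, in law, from the solution
with $\delta=\beta/2$ in two moves: add an independent angle, and then add an
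independent gamma variable to the cotangent of half the result (Proposition
\ref{prop:law}). Each move is verified by one integration by parts, and the
second does not change the number of turns.

We use the first observation with $\delta=0$, pass to $\delta=\beta/2$ by the
second, and use the first once more. This writes $E[N(N-1)]$ as a double
integral of \eqref{eq:main1}. The existence of $\rho^{(2)}_\beta$ and the
finiteness of $E[N^2]$ come out of the computation.

\subsection{Historical background}

For $\beta=1,2,4$ and for even $\beta$ there are classical formulas for
$\rho^{(2)}_\beta$, see \cite{For}. The proof of Theorem \ref{thm:main} in
\cite{QV} has three parts. The results of Valk\'o and Vir\'ag \cite{VV23} on
random Dirac operators identify the reduced Palm measure of $\Sineb$ with a
limit of circular Jacobi ensembles, the Hua--Pickrell process. The operator
limit of Li and Valk\'o \cite{LV} describes that process through
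\eqref{eq:alpha}. Its density is then computed from differential equations for
the Fourier coefficients of $\alpha_\lambda$, by summation by parts.

Our Proposition \ref{prop:law} replaces the first two parts. Proposition
\ref{prop:count} replaces the third; its consequence \eqref{eq:mean} is the
density formula of \cite[Section 3]{QV}, proved here without Fourier series.
We have not seen Proposition \ref{prop:law} stated before, but its form is
suggested by \cite{VV23}. There the spectral weights of $\Sineb$ are shown to
be gamma variables of shape $\beta/2$, so the size-biased weight of a point
placed at the origin has shape $1+\beta/2$. Adding our gamma variable
corresponds to putting this atom back. This picture plays no role in the proof.
The proof is an intertwining of generators, a standard method; see \cite{CPY}
for examples involving beta and gamma variables. The parameters $\delta$ and
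$-1-\delta$ in Lemma \ref{lem:angle} are related by Siegmund duality, for which
see \cite{AOW}.

\subsection{Recent results}

The closest later work is by Li, Qu, Valk\'o and Vir\'ag \cite{LQVV}, who also
start from the $\delta=0$ diffusion. Using the gamma spectral weights and a
decay estimate for Fourier coefficients, they prove a different formula:
$2\pi\rho^{(2)}_\beta(0,\lambda)$ is the density at zero of that diffusion
modulo $2\pi$. They remark that $\rho^{(2)}_\beta$ can also be recovered from
the number variance, which they express using It\^o's formula. Differentiating
counting probabilities in the length of the interval is a classical device, and
Nikeghbali \cite{Nik} uses it to study the spacings of $\Sineb$. Assiotis and
Najnudel \cite{AN} represent the correlation functions of all orders through
the Hua--Pickrell stochastic zeta function. Assiotis \cite{Ass} uses Theorem
\ref{thm:main} to find the leading asymptotics of
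$\rho^{(2)}_\beta(0,\lambda)-\frac1{4\pi^2}$ as $\lambda\to\infty$.

\subsection{Outline of the paper}

Section \ref{sec:prelim} sets up the notation and states the one fact about
$\Sineb$ that we use. Section \ref{sec:main} deduces Theorem \ref{thm:main}
from the two propositions, which are proved in Sections \ref{sec:count} and
\ref{sec:law}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The diffusion}

Fix $\beta>0$. For each $\delta\ge0$ equation \eqref{eq:alpha} has a unique
strong solution \cite{KS,LV}, and it extends to all $u\in\R$. A shift of time
reduces the equation to the case $\lambda=1$. Hence, with
$X^\delta_t=\alpha_1(\frac4\beta\log t)$, we have
\begin{equation}\label{eq:scaling}
\alpha_\lambda(0)\ed X^\delta_\lambda,\qquad\lambda>0.
\end{equation}
Put $\kappa=\kappa(t)=\frac4{\beta t}$. Since
$e^{-i\alpha}-1=-2ie^{-i\alpha/2}\sin(\alpha/2)$, the process $X=X^\delta$
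satisfies
\begin{equation}\label{eq:X}
dX_t=(1-\delta\kappa\sin X_t)\,dt+2\sqrt\kappa\,\sin(X_t/2)\,dB_t,
\qquad\lim_{t\downarrow0}X_t=0,
\end{equation}
with a real Brownian motion $B$. Its space-time generator is
\[
\cA_\delta=\partial_t+\partial_x+\kappa L_\delta,\qquad
L_\delta=(1-\cos x)\,\partial_x^2-\delta\sin x\,\partial_x .
\]
We use this notation for negative $\delta$ as well.

Call a function $F$ on $(0,\lambda]\times\R$ \emph{regular} if
$F,\partial_tF,\partial_xF,\partial_x^2F$ are continuous, and bounded on
$[s,\lambda]\times\R$ for every $s>0$. For regular $F$ and $0<s<\lambda$,
It\^o's formula gives
\begin{equation}\label{eq:ito}
E F(\lambda,X^\delta_\lambda)-E F(s,X^\delta_s)
=\int_s^\lambda E\big[(\cA_\delta F)(t,X^\delta_t)\big]\,dt .
\end{equation}

\subsection{The random angle and the counting function}

For $\delta\ge0$ let
\[
h_\delta(\theta)=\frac{2^{2\delta}\,\Gamma(1+\delta)^2}{2\pi\,\Gamma(1+2\delta)}\,
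|\sin(\theta/2)|^{2\delta},\qquad\theta\in\R,
\]
with $h_0\equiv\frac1{2\pi}$. This function is even and $2\pi$-periodic, it is
a probability density on $(0,2\pi)$ by the beta integral, and
\begin{equation}\label{eq:h}
h_\delta'(\theta)=\delta\cot(\theta/2)\,h_\delta(\theta),
\qquad\theta\notin2\pi\Z.
\end{equation}
Let $\Theta_\delta\in(0,2\pi)$ have density $h_\delta$ and be independent of
$X^\delta$. Define
\[
N^\delta_\lambda=\Big\lfloor\frac{X^\delta_\lambda+\Theta_\delta}{2\pi}\Big\rfloor,
\qquad I_k=(2\pi k,2\pi(k+1)),\quad k\in\Z.
\]

Killip and Stoiciu describe $\Sineb$ as the preimage of a uniform random
translate of $2\pi\Z$ under an independent nondecreasing random function. This
function vanishes at $0$, and its value at $\lambda>0$ has the law of
$X^0_\lambda$. We only need the following consequence.

\begin{theorem}[\cite{KS}]\label{thm:KS}
The $\Sineb$ process is translation invariant, and its number of points in
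$(0,\lambda]$ has the law of $N^0_\lambda$.
\end{theorem}

\section{The pair correlation function}\label{sec:main}

We state the two propositions and show how they imply Theorem \ref{thm:main}.

\begin{proposition}[The number of turns]\label{prop:count}
For $\delta\ge0$, $\lambda>0$ and $k\in\Z$,
\begin{equation}\label{eq:count}
P(N^\delta_\lambda>k)=\ind(k<0)
+\int_0^\lambda E\big[h_\delta(X^\delta_t)\,\ind(X^\delta_t\in I_k)\big]\,dt .
\end{equation}
\end{proposition}

Let $T_r:\R\to\R$, $r\ge0$, be the flow of the equation $\dot x=\cos x-1$. It
fixes the points of $2\pi\Z$ and maps each $I_k$ onto itself, where it acts by
\begin{equation}\label{eq:T}
\cot(T_r(x)/2)=\cot(x/2)+r .
\end{equation}

\begin{proposition}[Identity in law]\label{prop:law}
Let $G$ have density proportional to $g^{\beta/2}e^{-g}$ on $(0,\infty)$ and be
independent of $(X^{\beta/2},\Theta_{\beta/2})$. Then for every $\lambda>0$
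\[
X^0_\lambda\ed T_{\kappa(\lambda)G}\big(X^{\beta/2}_\lambda+\Theta_{\beta/2}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k<0$ the left side of \eqref{eq:count} is at most $1$, so
$N^\delta_\lambda\ge0$ almost surely and the integral vanishes. If $\delta>0$
then $h_\delta$ is zero on $2\pi\Z$, and summing over $k\ge 0$ gives
\begin{equation}\label{eq:mean}
E N^\delta_\lambda=\int_0^\lambda E\,h_\delta(X^\delta_t)\,dt .
\end{equation}
Since $T_r$ preserves each $I_k$ and $\Theta_{\beta/2}$ has a density,
Proposition \ref{prop:law} gives $P(X^0_t\in I_k)=P(N^{\beta/2}_t=k)$. Now use
\eqref{eq:count} with $\delta=0$, and then \eqref{eq:mean} with
$\delta=\beta/2$:
\begin{align*}
\tfrac12E\big[N^0_\lambda(N^0_\lambda-1)\big]
&=\sum_{k\ge0}k\,P(N^0_\lambda>k)
=\frac1{2\pi}\int_0^\lambda\sum_{k\ge0}k\,P(X^0_t\in I_k)\,dt\\
&=\frac1{2\pi}\int_0^\lambda E N^{\beta/2}_t\,dt
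=\int_0^\lambda\!\int_0^tR(s)\,ds\,dt,
\end{align*}
where $R(s)=\frac1{2\pi}E\,h_{\beta/2}(X^{\beta/2}_s)$. With $R(0)=0$, the
function $R$ is bounded and continuous on $[0,\infty)$. By \eqref{eq:scaling},
$R(\lambda)$ is the right side of \eqref{eq:main1}.

By Theorem \ref{thm:KS}, the last display says that the symmetric measures $M$
and $R(|x-y|)\,dx\,dy$ give the same finite mass to every square $(a,b]^2$.
These masses determine a symmetric measure $m$ on $\R^2$. Indeed, for
$a<b\le c<d$,
\[
2m\big((a,b]\times(c,d]\big)
=m\big((a,d]^2\big)-m\big((a,c]^2\big)-m\big((b,d]^2\big)+m\big((b,c]^2\big),
\]
and every half-open rectangle is a finite disjoint union of such squares, such
rectangles and their reflections in the diagonal. So $M$ has density
$R(|x-y|)$, which proves \eqref{eq:main1}.

To get \eqref{eq:main2} we expand $h_\delta$, $\delta>0$, in a Fourier series.
Let $c_k=Ee^{ik\Theta_\delta}$. The derivative of
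$(1-e^{i\theta})e^{ik\theta}h_\delta(\theta)$ integrates to zero over
$(0,2\pi)$. By \eqref{eq:h} and
$(1-e^{i\theta})\cot(\theta/2)=-i(1+e^{i\theta})$, this says that
$(k+1+\delta)c_{k+1}=(k-\delta)c_k$. Thus
\[
c_k=\frac{(-\delta)^{\uparrow k}}{(1+\delta)^{\uparrow k}}=O(k^{-1-2\delta}),
\qquad
2\pi h_\delta(\theta)=1+2\sum_{k\ge1}c_k\cos(k\theta),
\]
and the series converges absolutely and uniformly. Substitute it, with
$\delta=\beta/2$, into the definition of $R$.
\end{proof}

\section{The number of turns}\label{sec:count}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Write $h=h_\delta$ and $X=X^\delta$, and let
$F(x)=\int_{-\infty}^xh\,\ind_{I_k}$. Since $h$ is even and periodic,
$F(x)=P(x+\Theta_\delta\ge2\pi(k+1))$. Hence
\[
EF(X_\lambda)=P(N^\delta_\lambda>k),\qquad F(0)=\ind(k<0).
\]
We have $L_\delta F=0$ away from the endpoints of $I_k$, and a cutoff shows
that the endpoints contribute nothing. Take smooth functions $0\le\chi_n\le1$
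with compact support in $I_k$, equal to $1$ at the points of $I_k$ farther than
$1/n$ from its endpoints, and with $|\chi_n'|=O(n)$. Put
$F_n(x)=\int_{-\infty}^xh\chi_n$. By \eqref{eq:h} we have
$(1-\cos x)h'=\delta h\sin x$ on $I_k$, so
\[
\cA_\delta F_n=h\chi_n+\kappa\,(1-\cos x)\,h\chi_n' .
\]
On the support of $\chi_n'$ we have $1-\cos x\le n^{-2}$, so the last term is
$O(1/n)$ uniformly for $t\ge s>0$. Applying \eqref{eq:ito} to $F_n$ and letting
$n\to\infty$, bounded convergence gives
\[
EF(X_\lambda)-EF(X_s)=\int_s^\lambda E\big[h(X_t)\,\ind(X_t\in I_k)\big]\,dt .
\]
Finally let $s\downarrow0$, using that $F$ is bounded and continuous and that
$X_s\to0$.
\end{proof}

\section{The identity in law}\label{sec:law}

Each of the two moves in Proposition \ref{prop:law} changes the parameter of
the generator.

\begin{lemma}[Adding the gamma variable]\label{lem:gamma}
If $U$ is regular, then so is $V(t,x)=E\,U(t,T_{\kappa G}(x))$, and
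\[
(\cA_{-1-\beta/2}V)(t,x)=E\big[(\cA_0U)(t,T_{\kappa G}(x))\big].
\]
\end{lemma}

\begin{lemma}[Adding the angle]\label{lem:angle}
Let $\delta\ge0$. If $V$ is regular, then so is
$W(t,x)=E\,V(t,x+\Theta_\delta)$, and
\[
(\cA_\delta W)(t,x)=E\big[(\cA_{-1-\delta}V)(t,x+\Theta_\delta)\big].
\]
\end{lemma}

We prove the proposition first, and then the lemmas.

\begin{proof}[Proof of Proposition \ref{prop:law}]
Let $\xi^{t,x}$ solve the equation in \eqref{eq:X} with $\delta=0$, started
from $x$ at time $t>0$. Fix $\varphi\in C_c^\infty(\R)$ and set
$U(t,x)=E\varphi(\xi^{t,x}_\lambda)$. Away from $t=0$ the coefficients of the
equation are smooth and bounded, with bounded derivatives. By the standard
theorem on Kolmogorov's backward equation \cite[Chapter 5]{Fri}, $U$ is
regular, $\cA_0U=0$, and $\partial_xU=E[\varphi'(\xi^{t,x}_\lambda)J_\lambda]$.
Here $J=\partial_x\xi^{t,x}$ solves $dJ=\sqrt\kappa\cos(\xi/2)J\,dB$ with
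$J_t=1$. It is a positive martingale of mean one, so
\begin{equation}\label{eq:lip}
|U|\le\|\varphi\|_\infty,\qquad|\partial_xU|\le\|\varphi'\|_\infty
\qquad\text{on all of }(0,\lambda]\times\R .
\end{equation}

Define $V$ from $U$ by Lemma \ref{lem:gamma}, and $W$ from $V$ by Lemma
\ref{lem:angle} with $\delta=\beta/2$. Then $\cA_{\beta/2}W=0$. Moreover
\[
E\,W(t,X^{\beta/2}_t)=E\,U(t,Y_t),\qquad\text{where}\quad
Y_t=T_{\kappa(t)G}\big(X^{\beta/2}_t+\Theta_{\beta/2}\big).
\]
Applying \eqref{eq:ito} to $U$ and to $W$, we find that for $0<s<\lambda$
\begin{equation}\label{eq:compare}
E\varphi(X^0_\lambda)-E\varphi(Y_\lambda)=E\big[U(s,X^0_s)-U(s,Y_s)\big].
\end{equation}
As $s\downarrow0$ we have
$X^{\beta/2}_s+\Theta_{\beta/2}\to\Theta_{\beta/2}\in I_0$ and
$\kappa(s)G\to\infty$ almost surely, so $Y_s\to0$ by \eqref{eq:T}. Also
$X^0_s\to0$. By \eqref{eq:lip} and bounded convergence the right side of
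\eqref{eq:compare} tends to zero. Hence
$E\varphi(X^0_\lambda)=E\varphi(Y_\lambda)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
We have $|\partial_rT_r|\le2$, and \eqref{eq:T} gives
\[
\frac1{\partial_xT_r(x)}=\sin^2(x/2)+\big(\cos(x/2)+r\sin(x/2)\big)^2
\ge\frac1{2+r^2}.
\]
So $\partial_xT_r$ and $\partial_x^2T_r$ are bounded by polynomials in $r$. As
$G$ has moments of all orders, we may differentiate under the expectation, and
$V$ is regular.

By continuity it is enough to check the identity on each $I_k$. There we use
the coordinate $w=\cot(x/2)$, in which $T_r$ is translation by $r$. From
\[
\partial_x=-\frac{1+w^2}2\,\partial_w,\qquad
1-\cos x=\frac2{1+w^2},\qquad\sin x=\frac{2w}{1+w^2}
\]
we get
\[
\cA_\delta=\partial_t+\tfrac12(1+w^2)(\kappa\,\partial_w^2-\partial_w)
+(1+\delta)\kappa w\,\partial_w .
\]
Put $z=w+\kappa G$. Below, $U$ and its derivatives are evaluated at $(t,z)$,
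and $U',U''$ are derivatives in the new coordinate. They are bounded for fixed
$t$, because $dx/dw$ and $d^2x/dw^2$ are bounded. Since
$\partial_tz=-\frac{\beta\kappa}4(z-w)$, we have
\begin{align*}
\cA_{-1-\beta/2}V&=E\big[\partial_tU+\tfrac12(1+w^2)(\kappa U''-U')
-\tfrac{\beta\kappa}4(z+w)U'\big],\\
E[\cA_0U]&=E\big[\partial_tU+\tfrac12(1+z^2)(\kappa U''-U')+\kappa zU'\big].
\end{align*}
As $z^2-w^2=\kappa G(z+w)$, the second line minus the first equals
\[
\tfrac\kappa2E\Big[G(z+w)(\kappa U''-U')+\big(2z+\tfrac\beta2(z+w)\big)U'\Big]
=\tfrac\kappa2E\big[G\psi'(G)+(1+\tfrac\beta2-G)\psi(G)\big],
\]
where $\psi(g)=(2w+\kappa g)\,U'(t,w+\kappa g)$. The last expectation is a
constant multiple of
\[
\int_0^\infty\frac d{dg}\Big(g^{1+\beta/2}e^{-g}\psi(g)\Big)\,dg=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:angle}]
Regularity is clear, and $\partial_t+\partial_x$ commutes with the expectation.
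It remains to compare $L_\delta$ with $L_{-1-\delta}$. Omit $t$, and write
$y=x+\theta$ and $h=h_\delta$. Then
$L_\delta W(x)-E[(L_{-1-\delta}V)(x+\Theta_\delta)]$ equals
\[
\int_0^{2\pi}\Big[(\cos y-\cos x)V''(y)
-\big(\delta\sin x+(1+\delta)\sin y\big)V'(y)\Big]h(\theta)\,d\theta .
\]
By \eqref{eq:h} and the identity
$(\cos y-\cos x)\cot(\theta/2)=-\sin x-\sin y$, the integrand is the
$\theta$-derivative of $(\cos y-\cos x)V'(y)h(\theta)$. This function vanishes
at $\theta=0$ and at $\theta=2\pi$, so the integral is zero.
\end{proof}

\end{document}
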